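\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\ud}{\mathrm{d}}

\begin{document}
\title{The surface density of holographic entropy without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that holographic screens without any symmetry obey the first law, with
entropy density $1/4$ in Planck units. The terms that spoil this law away from
a horizon are the work done on the metric $H^2\gamma_{ab}$, where $\gamma_{ab}$
is the metric of the screen and $H$ is its mean curvature. In four dimensions,
a generic screen of spherical topology around a stationary source can follow
any small change of the source with this metric fixed, so that the work
vanishes at every point. For static sources in any dimension $D\ge4$,
equipotential screens can be chosen so that the first law holds on every patch,
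and a quarter of the area is then the only entropy compatible with scaling.
\end{abstract}

\maketitle
\section{Introduction}

The laws of black hole mechanics, together with the Hawking temperature, assign
to a horizon an entropy equal to a quarter of its area
\cite{BCH,Bekenstein,Hawking}. The holographic principle \cite{tHooft,Susskind}
and the thermodynamic derivations of gravity
\cite{Jacobson,Padmanabhan2,Verlinde} suggest that the same density of entropy
belongs to ordinary surfaces surrounding the sources, the holographic screens.
For a static field with lapse $N$, Verlinde's description \cite{Verlinde} uses
the following postulates\footnote{We set $G=\hbar=c=k_B=1$. The spacetime has
dimension $D=n+2\ge4$, so that $n$ is the dimension of a screen.}:
\begin{enumerate}
\item The screens are the level surfaces of $N$.
\item Their temperature is the redshifted Unruh temperature \cite{Unruh},
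\begin{equation}\label{unruh}
 T=\frac{|\nabla N|}{2\pi}.
\end{equation}
\item The mass $M$ is distributed over a screen by equipartition,
\begin{equation}\label{equi}
 \ud E=\frac{n}{4(n-1)}\,T\,\ud A,\qquad \oint\ud E=M .
\end{equation}
In four dimensions this is $T/2$ per Planck cell. In general relativity
(\ref{equi}) is the Komar formula.
\end{enumerate}
For static nonrelativistic sources, Kiselev and Timofeev \cite{KT} argued that
the work of the entropic force leads to $\ud E=2T\,\ud S$, and hence to
$\ud S/\ud A=1/4$. The relation $E=2TS$ had been obtained by Padmanabhan from a
definition of gravitational entropy \cite{Padmanabhan1}. An entropy, however,
must also be a function of state that obeys the first law
\begin{equation}\label{test}
 \delta M=\oint T\,\delta(\ud S)
\end{equation}
when the field is replaced by a neighboring one. To test (\ref{test}), one must
say which screen of the new field is compared with the old screen, and how
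their points are matched.

In spherical symmetry the answer is known. Chen and Li \cite{ChenLi} obtained
the first law with $S=A/4$ by comparing spheres of equal potential, and noted
that their method meets a difficulty for rotating sources. Tian and Wu
\cite{TianWu} extended the result to maximally symmetric screens in Lovelock
gravity, and left general screens as an open problem. Wang and Braunstein
\cite{WB} then found extra terms in (\ref{test}) for a general static screen.
They concluded that, outside spherical symmetry, these terms cannot in general
be removed by a choice of the perturbed equipotential screen. This conclusion
is still cited against entropic gravity \cite{Chishtie}. More recent first laws
concern spheres in cosmology \cite{Gong}, marginally trapped surfaces
\cite{Torres} and null boundaries \cite{Shajiee}.

We show that the extra terms can be removed. In Section II we rewrite the known
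Hamiltonian variation of the mass \cite{RT,SW,BY,Kijowski,MM} so that these
terms become the work done on one scale-invariant tensor, the strain of the
screen. The main results are two existence theorems. In Section III we prove
that in four dimensions the strain of a generic screen can be kept fixed under
arbitrary perturbations of a stationary source, which may rotate. In Section IV
we prove that Verlinde's equipotential screens, of any shape and in any
dimension, can be chosen to obey (\ref{test}) on each patch separately. Both
constructions reduce to that of \cite{ChenLi} for Schwarzschild spheres, and
both give
\begin{equation}\label{main}
 \frac{\ud S}{\ud A}=\frac14
\end{equation}
in full general relativity.

\section{The entropy density}

Consider a stationary asymptotically flat solution which is empty outside its
sources. Write the Killing vector as $\xi=Nu+\beta$, where $u$ is the unit
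normal of a slice, and $N\to1$, $\beta\to0$ at infinity. The slice has metric
$g_{ij}$ and extrinsic curvature $k_{ij}$, with
$\dot g=2Nk+\mathcal L_\beta g$.

By a screen we now mean any closed connected surface in the vacuum part of the
slice that encloses all sources and horizons. It need not be equipotential. Let
$\nu$ be its outward unit normal, $\gamma_{ab}$ its metric and $K_{ab}$ its
second fundamental form in the slice. Put
$$
 K=\gamma^{ab}K_{ab},\qquad P=\gamma^{ab}k_{ab},\qquad \omega_a=k_{a\nu}.
$$
In this section and the next the screens are untrapped, $K>|P|$. The length of
the mean curvature vector, $H=\sqrt{K^2-P^2}$, does not depend on the slice. We
call the metric
\begin{equation}\label{strain}
 e_{ab}=H^2\gamma_{ab}
\end{equation}
the \emph{strain} of the screen. It is unchanged when all lengths are
multiplied by a constant.

Let $\delta$ be any asymptotically flat perturbation that solves the linearized
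vacuum equations outside the screen. It need not be stationary. We give matched
points of the old and new screens the same coordinates, so that $\delta$
includes the displacement of the screen. We also take the slices tangent to the
mean curvature vector\footnote{This vector is spacelike, so any slice through
the screen can be tilted into this position within a thin collar, smoothly in
the parameters of the perturbation.}. Then $P=\delta P=0$ and $K=H$.

With $p^{ij}=\sqrt g\,(k^{ij}-k^l{}_l\,g^{ij})$ and the scalar curvature
$\mathcal R$ of $g$, the constraints give
$$
 \mathcal C=\frac{N}{\sqrt g}\Big(p^{ij}p_{ij}-\frac{(p^l{}_l)^2}{n}\Big)
 -N\sqrt g\,\mathcal R+p^{ij}\mathcal L_\beta g_{ij}
 -2\partial_i(\beta^jp^i{}_j)=0 .
$$
Vary this expression at fixed $N$ and $\beta^i$, and write
$h_{ij}=\delta g_{ij}$, $h=h^l{}_l$. By Hamilton's equations,
$\delta\mathcal C=\dot g_{ij}\delta p^{ij}-\dot p^{ij}h_{ij}-\partial_iB^i$,
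where
\begin{equation}\label{current}
 B^i=\sqrt g\,\big[N(\nabla_jh^{ij}-\nabla^ih)-h^{ij}\nabla_jN+h\nabla^iN\big]
 +2\beta^j\delta p^i{}_j-\beta^ip^{jl}h_{jl}.
\end{equation}
The background is stationary, so $\partial_iB^i=0$. The flux of $B^i$ at
infinity is $16\pi\,\delta M$, with $M$ the ADM mass \cite{RT}. It remains to
compute the flux through the screen.

Let $b_a=h_{a\nu}$, and let $D_a$ be the covariant derivative of $\gamma_{ab}$.
The variation of the mean curvature is
$$
 2\delta H=\nu_i(\nabla^ih-\nabla_jh^{ij})-D_ab^a-K^{ab}\delta\gamma_{ab}.
$$
Hence the normal component of the square bracket in (\ref{current}) is
$$
 \partial_\nu N\,\gamma^{ab}\delta\gamma_{ab}
 -N(2\delta H+K^{ab}\delta\gamma_{ab})-D_a(Nb^a).
$$
For the other two terms, take a coordinate $x^1$ that is constant on the
screen, and split $\beta$ into $\beta_\nu\nu$ and its tangential part
$\beta^a$. We have $p^1{}_a=\sqrt\gamma\,\omega_a$ and
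$\nu^jp^1{}_j=-\sqrt\gamma\,P=0$. Since $\delta\nu=-\frac12h_{\nu\nu}\nu-b$,
it follows that
$$
 \nu^j\delta p^1{}_j=\sqrt\gamma\,b^a\omega_a,\qquad
 \beta^1p^{jl}h_{jl}=\beta_\nu\sqrt\gamma\,
 \big[(k^{ab}-k_{\nu\nu}\gamma^{ab})\delta\gamma_{ab}+2b^a\omega_a\big].
$$
The terms with $b^a\omega_a$ cancel, and we obtain
\begin{equation}\label{variation}
 \delta M=\frac1{8\pi}\oint\big[\kappa\,\delta(\ud A)
 +\beta^a\delta(\omega_a\ud A)\big]
 -\frac1{16\pi}\oint\big[2N\delta H
 +(NK^{ab}+\beta_\nu k^{ab})\delta\gamma_{ab}\big]\ud A,
\end{equation}
where $\kappa=\partial_\nu N+\beta_\nu k_{\nu\nu}$. For $D=4$ this is the
formula of Section 3 of \cite{MM} at $P=\delta P=0$. In a static field the last
integral is the obstruction found in \cite{WB}.

The trace of $K^{ab}$ is $H$ and that of $k^{ab}$ is zero. The last integrand
is therefore $H^{-2}(NK^{ab}+\beta_\nu k^{ab})\,\delta e_{ab}$. Thus,
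\begin{equation}\label{first}
 \delta M=\oint\big[T\,\delta(\ud S)+v^a\,\delta(\ud J_a)
 +\tau^{ab}\,\delta e_{ab}\,\ud A\big],\qquad \ud S=\frac14\,\ud A,
\end{equation}
where
$$
 T=\frac{\kappa}{2\pi},\qquad v^a=-\beta^a,\qquad
 \ud J_a=-\frac{\omega_a\,\ud A}{8\pi},\qquad
 \tau^{ab}=-\frac{NK^{ab}+\beta_\nu k^{ab}}{16\pi H^2}.
$$
These quantities depend only on the screen and on $\xi$, because
$\omega_a=\nu\cdot\nabla_au$ and
$\kappa=-u\cdot\nabla_\nu\xi-\beta^a\omega_a$ in terms of the spacetime
derivative. On a static equipotential screen $T$ is the temperature
(\ref{unruh}) and $v=0$. On an axisymmetric screen in a Boyer--Lindquist slice
of the Kerr metric, $v$ is the frame dragging velocity, $\oint\ud J_\varphi$ is
the angular momentum, and $2\pi T$ is the redshifted normal acceleration of the
locally nonrotating observers.

An electric field is easily included if the background is electrostatic and the
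screen lies in a static slice. The electric energy density contains no
derivatives of the canonical variables. The only new surface term comes from
the Gauss constraint, and it adds $\oint\Phi\,\delta(\ud Q)$ to (\ref{first}).
Here $\Phi$ is the potential vanishing at infinity and
$\ud Q=E_\nu\,\ud A/4\pi$.

One may ask whether another division into heat and work would give another
entropy. Round screens in the Reissner--Nordstr\"om fields already exclude
this. For a sphere of radius $r$ put $f=N^2=(Hr/n)^2$. Then (\ref{first}) reads
$$
 \delta M-\Phi\,\delta Q=\frac14\,T\,\delta A-\frac{nA}{16\pi r}\,\delta f .
$$
At fixed $r$ and $H$ the temperature varies over an interval with the charge,
so $(r,H,T)$ are independent coordinates for $Q>0$, $T>0$. Suppose that the
screens are compared by some rule involving only their geometry, that is, along
some curves in the $(r,H)$ plane with the charge free. Suppose also that a
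function $S(r,H,T)$ obeys $\delta M-\Phi\,\delta Q=T\delta S$ under this rule.
Then
\begin{equation}\label{unique}
 T\,\delta\Big(S-\frac A4\Big)=-\frac{nA}{16\pi r}\,\delta f .
\end{equation}
Varying $T$ alone gives $\partial S/\partial T=0$. The left side of
(\ref{unique}) is then proportional to $T$ and the right side is independent of
$T$, so both vanish. The rule must therefore be that of fixed strain, and
$\delta S=\delta A/4$.

In particular, a universal density $s(T,H)$ must equal
$\frac14+\mathrm{const}\cdot H^n$. The second term contributes the area element
of $e_{ab}$, which is not varied. A density that depends only on the
temperature, as allowed in \cite{KT}, must equal $\frac14$.

\section{The screens of fixed strain}

Formula (\ref{first}) becomes a law without work if the screen can follow the
source with $\delta e_{ab}=0$. Let $D=4$, and let the screen be a topological
sphere. There are then three conditions on the three functions that embed the
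screen in a slice. We now solve this system.

We work in a fixed slice, without the tilt used above, and assume the usual
expansion of a stationary field in its rest frame \cite{BS},
\begin{equation}\label{falloff}
 g_{ij}=\delta_{ij}+O(r^{-1}),\quad N=1-\frac Mr+O(r^{-2}),\quad
 \beta^i=O(r^{-2}),\quad k_{ij}=O(r^{-3}).
\end{equation}
Each derivative adds a factor $r^{-1}$.

The strain is equivalent to the pair formed by the conformal class of $\gamma$
and the function $\ln(H^2\sqrt\gamma)$. Fix $m\ge4$ and $0<\mu<1$. The map from
the embedding to this pair is smooth from the H\"older class $C^{m,\mu}$ to
$C^{m-1,\mu}\times C^{m-2,\mu}$, and it depends smoothly on $g$ and $k$. At a
smooth screen, its derivative along a displacement $X=Y^a\partial_a+\psi\nu$ is
\begin{equation}\label{L}
 LX=\Big(\mathcal DY+2\psi\hat K,\;\;
 -\frac{2K}{H^2}\,\Delta\psi+\ldots\Big),\qquad
 (\mathcal DY)_{ab}=D_aY_b+D_bY_a-\gamma_{ab}D_cY^c .
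\end{equation}
Here $\hat K_{ab}$ is the traceless part of $K_{ab}$, $\Delta=D^aD_a$, and the
dots contain at most first derivatives of $Y$ and $\psi$.

On a sphere, $\mathcal D$ maps onto the traceless symmetric tensors, and its
kernel consists of the six conformal Killing vectors. The Laplacian has index
zero. All other terms in (\ref{L}) are compact operators between the spaces
above. Hence $L$ is a Fredholm operator of index $6$. We call the screen
\emph{nondegenerate} if $L$ is onto. This is an open condition.

Let a smooth family of solutions, with parameters $\lambda$, pass through the
given one at $\lambda=0$, and choose slices smoothly in $\lambda$. If the
screen is nondegenerate, the implicit function theorem gives for all small
$\lambda$ a screen with exactly the same strain, depending smoothly on
$\lambda$.\footnote{These screens are smooth. In isothermal coordinates of the
fixed conformal class, the embedding $F$ obeys
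$\partial_a\partial_aF^i+\Gamma^i_{jl}\partial_aF^j\partial_aF^l
=-K\sqrt\gamma\,\nu^i$. The function $K=(\sqrt e/\sqrt\gamma+P^2)^{1/2}$
contains only $F$ and its first derivatives, so the Schauder estimates can be
iterated.} On these screens the work vanishes at every point, and
\begin{equation}\label{nowork}
 \delta M=\oint\Big[T\,\delta\Big(\frac{\ud A}4\Big)
 +v^a\,\delta(\ud J_a)\Big].
\end{equation}
This holds at $\lambda=0$ for all perturbations, and at every $\lambda$ for
which the solution is stationary. In the electrostatic case the term
$\oint\Phi\,\delta(\ud Q)$ is added. The problem is thus to show that screens
are nondegenerate.

Begin with a round sphere in the static slice $\ud r^2/f+r^2\ud\Omega^2$. A
normal displacement gives
$\delta H=-\Delta\psi-(K_{ab}K^{ab}+\mathcal R_{\nu\nu})\psi$ and
$\delta\ln\sqrt\gamma=H\psi$. Since $K_{ab}K^{ab}=H^2/2$ and
$\mathcal R_{\nu\nu}=-f'/r$,
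\begin{equation}\label{round}
 LX=\Big(\mathcal DY,\;\;
 D_aY^a+\frac2H\Big(-\Delta+\frac{f'}{r}\Big)\psi\Big).
\end{equation}
In the Schwarzschild and Reissner--Nordstr\"om fields $f'=4\pi T$. Every round
screen of positive temperature is therefore nondegenerate, and the law of
\cite{ChenLi} survives all sufficiently small finite deformations of the
source.

Now take an arbitrary source with $M\ne0$. Near the coordinate sphere $r=R$,
measure lengths in units of $R$, and consider a screen within $\varepsilon$ of
this sphere in $C^{m,\mu}$. With $X$ written in Cartesian components, its
operator $L$ differs by $O(\varepsilon+R^{-1})$ from that of the Euclidean unit
sphere,
$$
 L_0X=(\mathcal DY,\;D_aY^a-\Delta\psi).
$$
The range of $L_0$ consists of the pairs whose scalar part has zero mean. If
$\Pi$ subtracts this mean, then $\Pi L_0$ maps onto the range of $\Pi$. Its
kernel contains the dilation $X_0$, given by $Y=0$, $\psi=1$. For small
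$\varepsilon$ and large $R$, the operator $\Pi L$ is onto as well, and its
kernel contains a vector $X=X_0+O(\varepsilon+R^{-1})$. This displacement
changes the strain by $\delta e_{ab}=c\,e_{ab}$ with a constant $c$. If
$c\ne0$, then $L$ is onto.

The constant is determined by the first law itself. Apply (\ref{first}) to $X$,
in the original units of length. A displacement of the screen has $\delta M=0$.
Up to relative errors $O(\varepsilon+R^{-1})$ we have $T=M/2\pi R^2$ and
$\delta(\ud A)=2\,\ud A$, so the heat term equals $M$. To the same accuracy the
work is
$$
 -\frac c{16\pi}\oint NH\,\ud A=-\frac{cR}2 .
$$
By (\ref{falloff}) the momentum term is $O(R^{-3})$. The electric term, if
present, is $O(R^{-1})$. Therefore
\begin{equation}\label{c}
 c=\frac{2M}{R}\,\big[1+O(\varepsilon+R^{-1})\big]\ne0,
\end{equation}
and all large, nearly round screens are nondegenerate\footnote{The mass removes
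a degeneracy of flat space here, as it does for the spheres of constant mean
curvature \cite{HY}. The condition $M\neq0$ cannot be dropped. In a flat slice
of Minkowski space, (\ref{first}) gives $\oint\tau^{ab}\delta e_{ab}\,\ud A=0$
for every displacement. This excludes $\delta e=e$, so every screen there is
degenerate.}.

The same estimate allows us to compare sources that are not close to each
other. Fix a closed complement of $\ker\Pi L_0$. By the implicit function
theorem for the equations projected with $\Pi$, each large coordinate sphere
has a unique small displacement $z_R$ in this complement after which
\begin{equation}\label{rule}
 e_{ab}=4f\,\mathring\gamma_{ab}.
\end{equation}
Here $\mathring\gamma$ is the metric of the unit sphere and $f=f(R)$ is a
number. The deviation of the rescaled data from the flat ones is $O(R^{-1})$,
and so is its derivative $R\,\partial_R$. Hence $z_R$, $R\,\partial_Rz_R$ and
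$f-1$ are $O(R^{-1})$. The displacement $R\,\partial_R$ of these screens is
then of the type just considered, and (\ref{c}) gives
$$
 \frac{\ud\ln f}{\ud\ln R}=\frac{2M}R\,\big[1+O(R^{-1})\big].
$$
For $M>0$ the function $f$ increases strictly to $1$, so each value slightly
below $1$ is taken at exactly one large $R$. These estimates are uniform in the
parameters of the source. Thus, \textit{on any compact smooth family of
stationary sources with $M>0$ and uniform expansions (\ref{falloff}), every
constant $f<1$ close enough to $1$ gives a smooth family of screens with strain
(\ref{rule}), and (\ref{nowork}) holds throughout the family.}

Finally, we pass to screens in the strong field region. Assume that $g$ and $k$
are real analytic in the vacuum part of the slice. This holds for every static
vacuum field \cite{MzH} and for the Kerr field. Let $F_s$ be an analytic path
of untrapped screens, and suppose that $F_1$ is nondegenerate. We identify the
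spaces of traceless tensors for different $s$ by taking the traceless part with
respect to a fixed metric. The operators $L_s$ then form an analytic Fredholm
family between fixed spaces.

Let $G$ be a bounded right inverse of $L_1$. The operators $L_sG$ are Fredholm,
analytic in $s$, and equal to the identity at $s=1$. By the analytic Fredholm
theorem \cite{DZ}, such a family is invertible outside a discrete set. Hence
$F_s$ is nondegenerate except at isolated values of $s$.

Now suppose that a given screen can be joined to the large coordinate spheres
by a smooth path of untrapped screens. This path can be approximated, with any
number of derivatives, by an analytic one \cite{Hirsch}. The far end of the new
path is nondegenerate by (\ref{c}). The path therefore contains nondegenerate
screens as close as we wish to the given one.

Thus, \textit{for a stationary source with $M\ne0$ and an analytic slice, the
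nondegenerate screens are open and dense among the untrapped spheres that can be
moved to infinity in this way. Each of them can follow an arbitrary small
perturbation at fixed strain, and it obeys (\ref{nowork}).}

Two analytic paths are of special interest. In a static vacuum field, take the
interval of equipotentials adjacent to infinity on which $\nabla N\ne0$ and
$K>0$. These surfaces are carried into one another by the analytic flow of
$\nabla N/|\nabla N|^2$, and the large ones are nearly round. All of them,
except possibly for isolated levels, are therefore nondegenerate.

In the Kerr field with $\alpha=J/M$, the Boyer--Lindquist spheres outside the
horizon have $P=0$. They also have $K>0$, because their area element
$$
 \big[(r^2+\alpha^2)^2-(r^2-2Mr+\alpha^2)\,\alpha^2\sin^2\theta\big]^{1/2}
 \sin\theta
$$
grows with $r$. So (\ref{nowork}) applies at all radii, except possibly for
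isolated ones\footnote{This can be checked directly for slow rotation. To order
$\alpha^2$, with $f=1-2M/r$, these spheres have
$$
 \frac A{4\pi}=r^2+\alpha^2\Big(1-\frac f3\Big),\qquad
 \frac1{16\pi}\oint H^2\ud A=f+\frac{2M\alpha^2}{r^3}\Big(1-\frac{2f}3\Big).
$$
Displacements of order $\alpha^2$ with zero mean change neither integral at
this order. Fixed strain fixes the second integral. At fixed $M$ this gives
$\delta r=-(1-2f/3)\,\delta(\alpha^2)/r$ and
$\delta A=-8\pi M\,\delta(\alpha^2)/r$. The heat is then
$T\delta A/4=-M^2\delta(\alpha^2)/r^3$. It cancels the term
$(2J/r^3)\,\delta J$, as (\ref{nowork}) requires.}.

\section{The equipotential screens}

A screen of fixed strain need not stay equipotential. We now keep all three
postulates of the Introduction, which is the setting of \cite{WB}. The
dimension is again arbitrary, and the fields are static, asymptotically flat
and empty outside the sources:
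\begin{equation}\label{static}
 N\mathcal R_{ij}=\nabla_i\nabla_jN,\qquad \nabla^i\nabla_iN=0 .
\end{equation}
The screen is a connected level surface $N=N_0\in(0,1)$ that encloses the
sources and on which $\partial_\nu N>0$. We assume nothing about its topology
or its mean curvature.

Varying the equipartition law (\ref{equi}) at a point of the screen, we find
\begin{equation}\label{local}
 \delta(\ud E)=T\,\delta\Big(\frac{\ud A}4\Big)
 +\frac{\delta(T^n\ud A)}{4(n-1)\,T^{n-1}} .
\end{equation}
The first law therefore holds on every patch if and only if the matching of the
screens preserves the measure $T^n\ud A$. For this the two screens must have
the same value of
$$
 I(N_0)=\oint_{N=N_0}|\nabla N|^n\,\ud A .
$$
We show that this can always be arranged by a shift of the level.

On a level surface the second equation of (\ref{static}) gives
$\partial_\nu|\nabla N|=-K|\nabla N|$. As $N_0$ grows, the surface moves with
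normal speed $1/|\nabla N|$. Hence
\begin{equation}\label{dI}
 \frac{\ud I}{\ud N_0}=-(n-1)\oint K\,|\nabla N|^{n-1}\,\ud A .
\end{equation}
The integral is positive even if $K$ changes sign. To see this we use a
divergence identity of the kind introduced by Israel \cite{Israel} and
developed in \cite{AM}. The Bochner formula and (\ref{static}) give
$$
 \nabla^i\big(N^{-1}\nabla_i|\nabla N|^2\big)=2N^{-1}|\nabla\nabla N|^2 .
$$
Put $w=(|\nabla N|^2+\eta)^{1/2}$ with $\eta>0$, and $q=n-1\ge1$. The Hessian
of $N$ is traceless in $n+1$ dimensions, so
$|\nabla w|^2\le\frac n{n+1}|\nabla\nabla N|^2$. Consequently,
\begin{equation}\label{bochner}
 \nabla^i\big(N^{-1}\nabla_iw^q\big)
 =\frac{q\,w^{q-2}}N\Big[|\nabla\nabla N|^2+(q-2)|\nabla w|^2\Big]
 \ge\frac{q\,w^{q-2}}{(n+1)N}\,|\nabla\nabla N|^2 .
\end{equation}

Integrate (\ref{bochner}) over the exterior of the screen. There is no flux at
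infinity, where $\nabla\nabla N=O(r^{-n-1})$. As $\eta\to0$, the flux through
the screen tends to $qN_0^{-1}\oint K|\nabla N|^q\,\ud A$. The function
$|\nabla N|^2$ is not constant, so there is a closed ball on which neither
$\nabla N$ nor $\nabla\nabla N$ vanishes. The integral of the right side over
this ball has a positive limit, and the rest of that integral is nonnegative.
Therefore $\ud I/\ud N_0<0$.

Take any smooth family of static sources with parameters $\lambda$. By the
implicit function theorem, for small $\lambda$ there is a unique nearby level
$N_0(\lambda)$ at which $I$ keeps its value. We now use Moser's theorem
\cite{Moser}: a smooth family of positive densities of equal total mass on a
closed connected manifold is pulled back to a single density by a smooth family
of diffeomorphisms. It gives a matching of the screens that preserves
$T^n\ud A$. By (\ref{local}),
\begin{equation}\label{patch}
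 \delta(\ud E)=T\,\delta\Big(\frac{\ud A}4\Big)
\end{equation}
at every point and for all small $\lambda$. Integration over the screen gives
(\ref{test}), so the last integral in (\ref{variation}) vanishes. For
Schwarzschild spheres $I\propto(1-N_0^2)^n$, and the rule reduces to that of
fixed potential.

It remains to show that no other entropy is possible. The vacuum equations
contain no length. It is thus natural to require that a family of matched
screens contain, with each member, all its copies under a rescaling of lengths,
with $N$ and the labels of the points unchanged. The families just constructed
extend in this way, because $T^n\ud A$ is scale invariant.

On any connected family with this property, suppose that some density $\ud S$
obeys $\delta(\ud E)=T\,\delta(\ud S)$ at each point. It may be any smooth
functional of the field, local or not. At a fixed point of the screen,
$\vartheta=\delta(\ud E)/T$ is then an exact one-form on the parameter space.
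When lengths are multiplied by $\rho$, we have $\ud E\to\rho^{n-1}\ud E$ and
$T\to T/\rho$, so $\vartheta\to\rho^n\vartheta$. If $Z$ generates the
rescaling, Cartan's formula gives
$$
 n\,\vartheta=\mathcal L_Z\vartheta=\delta\big(\vartheta(Z)\big)
 =(n-1)\,\delta\Big(\frac{\ud E}T\Big).
$$
This is a local form of Smarr's argument \cite{Smarr}. Up to a density
independent of the state,
\begin{equation}\label{euler}
 \ud S=\frac{n-1}{n}\,\frac{\ud E}{T}=\frac14\,\ud A .
\end{equation}
For $n=2$ the first equality is the relation $\ud E=2T\,\ud S$ of \cite{KT}.
By (\ref{local}), the matching must then preserve $T^n\ud A$.

Thus, \textit{every connected equipotential screen with $T>0$ around a static
source in $D\ge4$ can follow any small static change of the source, remaining
equipotential and obeying the first law on each patch. If the matching respects
scaling, a first law on each patch forces the entropy density (\ref{main}), up
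to a term independent of the state, and forces the conservation of
$T^n\ud A$.}

\section{Conclusion}

The area law proposed in \cite{KT} satisfies the first law in general
relativity without spherical symmetry. For static sources it does so on
equipotential screens in any dimension. In four dimensions it also does so on
generic screens around stationary sources, with rotation and with
nonstationary perturbations. In Einstein gravity this gives the nonspherical
first law sought in \cite{ChenLi,TianWu}.

Our results agree with the presence of the extra terms found by Wang and
Braunstein \cite{WB}: these terms do appear for an arbitrarily chosen perturbed
screen. What fails is the conclusion that no choice removes them. A shift of
the level, or a new matching of the points, changes $\delta\gamma_{ab}$ and
$\delta H$ in (\ref{variation}), and Section IV shows that this freedom always
suffices.

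The results have definite limits. The temperature varies over a nonspherical
screen, so the law describes local rather than global equilibrium, and we have
not counted any microscopic states. We have not excluded exceptional degenerate
screens in Section III. That construction is also tied to spheres in four
dimensions: the index of $L$ drops by six for each handle, and for $D>4$ there
are more conditions than unknown functions.

Finally, several mathematical ideas of Section III have precedents. The data
equivalent to $e_{ab}$, a conformal class and the half-density
$H\sqrt{\ud A}$, were studied for surfaces in Euclidean space by Kamberov,
Pedit and Pinkall \cite{KPP}. Anderson \cite{Anderson} developed the Fredholm
theory for the related Euclidean problem of prescribed conformal class and mean
curvature. Nondegeneracy for generic members of a family of surfaces was used
by An and Huang \cite{AH} in Bartnik's extension problem.

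\begin{thebibliography}{99}
\bibitem{BCH} J.~M.~Bardeen, B.~Carter and S.~W.~Hawking,
 ``The four laws of black hole mechanics,''
 Commun.\ Math.\ Phys.\ {\bf 31}, 161 (1973).
\bibitem{Bekenstein} J.~D.~Bekenstein, ``Black holes and entropy,''
 Phys.\ Rev.\ D {\bf 7}, 2333 (1973).
\bibitem{Hawking} S.~W.~Hawking, ``Particle creation by black holes,''
 Commun.\ Math.\ Phys.\ {\bf 43}, 199 (1975).
\bibitem{tHooft} G.~'t Hooft, ``Dimensional reduction in quantum gravity,''
 arXiv:gr-qc/9310026.
\bibitem{Susskind} L.~Susskind, ``The world as a hologram,''
 J.\ Math.\ Phys.\ {\bf 36}, 6377 (1995).
\bibitem{Jacobson} T.~Jacobson,
 ``Thermodynamics of spacetime: The Einstein equation of state,''
 Phys.\ Rev.\ Lett.\ {\bf 75}, 1260 (1995).
\bibitem{Padmanabhan2} T.~Padmanabhan, ``Equipartition of energy in the horizon
 degrees of freedom and the emergence of gravity,''
 Mod.\ Phys.\ Lett.\ A {\bf 25}, 1129 (2010) [arXiv:0912.3165].
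\bibitem{Verlinde} E.~P.~Verlinde,
 ``On the origin of gravity and the laws of Newton,''
 JHEP {\bf 1104}, 029 (2011) [arXiv:1001.0785].
\bibitem{Unruh} W.~G.~Unruh, ``Notes on black hole evaporation,''
 Phys.\ Rev.\ D {\bf 14}, 870 (1976).
\bibitem{KT} V.~V.~Kiselev and S.~A.~Timofeev,
 ``The surface density of holographic entropy,'' arXiv:1004.3418.
\bibitem{Padmanabhan1} T.~Padmanabhan, ``Gravitational entropy of static
 spacetimes and microscopic density of states,''
 Class.\ Quant.\ Grav.\ {\bf 21}, 4485 (2004) [arXiv:gr-qc/0308070].
\bibitem{ChenLi} Y.-X.~Chen and J.-L.~Li, ``First law of thermodynamics on
 holographic screens in entropic force frame,'' arXiv:1006.1442.
\bibitem{TianWu} Y.~Tian and X.-N.~Wu, ``Thermodynamics on the maximally
 symmetric holographic screen and entropy from conical singularities,''
 arXiv:1012.0411.
\bibitem{WB} Z.-W.~Wang and S.~L.~Braunstein,
 ``Surfaces away from horizons are not thermodynamic,''
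 Nature Commun.\ {\bf 9}, 2977 (2018) [arXiv:2207.04390].
\bibitem{Chishtie} F.~A.~Chishtie, ``Classical spacetime as a gravitational
 condensate: USMEG-EFT emergence in comparison to Verlinde's entropic
 gravity,'' arXiv:2609.09173.
\bibitem{Gong} X.~Gong, J.~Wang and C.-Y.~Zhang, ``Thermodynamics of arbitrary
 spherical surfaces in FLRW spacetimes,'' arXiv:2609.25763.
\bibitem{Torres} R.~Torres, ``An analogue first law for general closed
 marginally trapped surfaces,'' arXiv:2603.11422.
\bibitem{Shajiee} V.~R.~Shajiee, M.~M.~Sheikh-Jabbari and V.~Taghiloo,
 ``Gravity/thermodynamics correspondence for generic dynamical spacetimes,''
 arXiv:2611.21730.
\bibitem{RT} T.~Regge and C.~Teitelboim, ``Role of surface integrals in the
 Hamiltonian formulation of general relativity,''
 Annals Phys.\ {\bf 88}, 286 (1974).
\bibitem{SW} D.~Sudarsky and R.~M.~Wald, ``Extrema of mass, stationarity, and
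 staticity, and solutions to the Einstein--Yang--Mills equations,''
 Phys.\ Rev.\ D {\bf 46}, 1453 (1992).
\bibitem{BY} J.~D.~Brown and J.~W.~York, ``Quasilocal energy and conserved
 charges derived from the gravitational action,''
 Phys.\ Rev.\ D {\bf 47}, 1407 (1993).
\bibitem{Kijowski} J.~Kijowski, ``A simple derivation of canonical structure
 and quasi-local Hamiltonians in general relativity,''
 Gen.\ Rel.\ Grav.\ {\bf 29}, 307 (1997).
\bibitem{MM} S.~McCormick and P.~Miao,
 ``On the evolution of the spacetime Bartnik mass,'' arXiv:1902.02284.
\bibitem{BS} R.~Beig and W.~Simon,
 ``The stationary gravitational field near spatial infinity,''
 Gen.\ Rel.\ Grav.\ {\bf 12}, 1003 (1980).
\bibitem{HY} G.~Huisken and S.-T.~Yau, ``Definition of center of mass for
 isolated physical systems and unique foliations by stable spheres with
 constant mean curvature,'' Invent.\ Math.\ {\bf 124}, 281 (1996).
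\bibitem{MzH} H.~M\"uller zum Hagen, ``On the analyticity of static vacuum
 solutions of Einstein's equations,''
 Proc.\ Camb.\ Phil.\ Soc.\ {\bf 67}, 415 (1970).
\bibitem{DZ} S.~Dyatlov and M.~Zworski,
 \textit{Mathematical Theory of Scattering Resonances} (AMS, 2019), Appendix C.
\bibitem{Hirsch} M.~W.~Hirsch, \textit{Differential Topology}
 (Springer, 1976), Chapter 2.
\bibitem{Israel} W.~Israel, ``Event horizons in static vacuum space-times,''
 Phys.\ Rev.\ {\bf 164}, 1776 (1967).
\bibitem{AM} V.~Agostiniani and L.~Mazzieri,
 ``On the geometry of the level sets of bounded static potentials,''
 Commun.\ Math.\ Phys.\ {\bf 355}, 261 (2017) [arXiv:1504.04563].
\bibitem{Moser} J.~Moser, ``On the volume elements on a manifold,''
 Trans.\ Amer.\ Math.\ Soc.\ {\bf 120}, 286 (1965).
\bibitem{Smarr} L.~Smarr, ``Mass formula for Kerr black holes,''
 Phys.\ Rev.\ Lett.\ {\bf 30}, 71 (1973).
\bibitem{KPP} G.~Kamberov, F.~Pedit and U.~Pinkall,
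 ``Bonnet pairs and isothermic surfaces,''
 Duke Math.\ J.\ {\bf 92}, 637 (1998).
\bibitem{Anderson} M.~T.~Anderson, ``Conformal immersions of prescribed mean
 curvature in $\mathbb R^3$,'' arXiv:1204.5225.
\bibitem{AH} Z.~An and L.-H.~Huang, ``Static vacuum extensions with prescribed
 Bartnik boundary data near a general static vacuum metric,''
 Ann.\ PDE {\bf 10} (2024).
\end{thebibliography}
\end{document}
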